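\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sO}{\mathscr O}
\newcommand{\pD}{{}^p\mathcal D}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\pt}{{}^p\tau}
\newcommand{\rH}{\mathrm H}
\newcommand{\rF}{\mathrm F}
\newcommand{\rP}{\mathrm P}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dec}{Dec}
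\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{Image}
\DeclareMathOperator{\colim}{colim}

\title[Perverse filtrations on stacks]{Perverse filtrations on algebraic stacks via Radon transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $t$-exact filtered Radon transformation for every algebraic stack of finite presentation over an excellent base, and deduce P=Dec(F) as an equivalence of functors. Rai and Shuddhodan proved this for affine morphisms over an algebraically closed field. Here the source need not be affine, quasi-projective or separated, and its stabilisers are arbitrary. The flag of linear sections is replaced by a tower of affine schemes which depends only on the stack, and the filtration can be stopped at the earliest step that cohomological dimension allows. We also find the exact hypothesis under which the transformation of Rai and Shuddhodan is $t$-exact, and we compute the filtration by general linear sections in all cases.
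\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a variety over an algebraically closed field, and let $K$ be a constructible complex on $Z$. Its cohomology carries the \emph{perverse filtration}
\[
P^j\rH^i(Z,K):=\im\bigl(\rH^i(Z,\pt_{\leq -j}K)\to \rH^i(Z,K)\bigr).
\]
A chain of morphisms $\cdots\to Y_{r-1}\to Y_r\to\cdots\to Z$ gives a second filtration, the \emph{flag filtration}
\[
F^r\rH^i(Z,K):=\ker\bigl(\rH^i(Z,K)\to \rH^i(Y_{r-1},K)\bigr).
\]
For affine $Z$ the first is an instance of the second.

\begin{thm}[de Cataldo--Migliorini {\cite[Theorem 4.1.1]{dCM10}}]
Let $Z\subset\bbA^N$ be closed, and let $Y_{-c}$ be its section by the codimension $c$ member of a general linear flag. Then $P^j\rH^i(Z,K)=F^{i+j}\rH^i(Z,K)$.
\end{thm}

Rai and Shuddhodan \cite[Theorem 2.4.1]{RS23} explained this equality by letting the flag vary. Suppose that $Z\to S$ is affine and factors through a quasi-finite map to a projective bundle over $S$. The universal flag then defines a filtered version $\rF$ of Brylinski's Radon transformation \cite{Bry86}. They prove that $\rF$ is $t$-exact, and deduce that its d\'ecalage is the perverse filtration of the direct image. In this article we prove such a theorem for every algebraic stack $Z$ of finite presentation, in equal or mixed characteristic.

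\subsection{Beyond affine varieties}
A flag inside $Z$ cannot do this in general, because its existence forces Artin vanishing on $Z$. For quasi-projective varieties two remedies are known. De Cataldo and Migliorini use a pair of flags \cite[Theorem 4.2.1]{dCM10}. De Cataldo \cite{dC12} uses a single flag on the affine total space of a Jouanolou bundle over $Z$ \cite{Jou73}. For the ordinary Leray filtration the analogous result is due to Arapura \cite{Ara05}. Gorinov and Kosolapov \cite{GK26} recently constructed affine models of all separated schemes of finite type, and used them to remove quasi-projectivity from Arapura's argument. For the perverse filtration one must also control the perverse amplitude of pull-back to the model. We know of no earlier flag description of the perverse filtration on arbitrary varieties, or on arbitrary stacks. For stacks, a smooth affine atlas is not enough (Remark \ref{BE}).

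\subsection{Hypersurface sections and joins}
We build the $Y_r$ one at a time, in the spirit of the cellular filtrations of Beilinson \cite{Bei87} and Nori \cite{Nor02}, using two operations. The first cuts an affine scheme by the universal hypersurface containing a given closed subscheme. After a blow-up this is a Radon transformation, so it satisfies a Lefschetz theorem. The second is an algebraic form of Milnor's join \cite{Mil56}, taken with an atlas, and it raises connectivity by one. The main point is to use the first operation to present the join as two schemes glued along a common subscheme of codimension one. The join is then not smooth over $Z$, but pull-back to it is still $t$-exact up to a shift.

\subsection{\'Etale sheaves}
We fix an excellent ring $R$ of finite Krull dimension, a dimension function $\delta$ on $\Spec R$, and a prime $\ell$ invertible in $R$. Examples are fields, $\bbZ[1/\ell]$, and $\bbZ_p$ for $p\neq\ell$. The letter $k$ denotes an algebraically closed field, with $\delta=0$. Schemes are separated and of finite type over $R$. Algebraic spaces and (algebraic) stacks are only required to be quasi-separated and of finite type over $R$, so non-separated schemes are included among them.

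The coefficient ring $\Lambda$ is $\bbZ/\ell^m$ or a finite field of characteristic $\ell$. When $R=k$ it may also be an algebraic extension of $\bbQ_\ell$. We write $\cD^b(X)\subset\cD^+(X)$ for the stable $\infty$-categories of bounded, and bounded below, complexes with constructible cohomology \cite{LZ}. All functors are derived, and $K_T$ is the pull-back of $K$ to $T$. We use the middle perverse $t$-structure, defined on schemes by the dimension function induced by $\delta$ \cite{BBDG18,Gab04}, and on stacks by smooth descent \cite{LO09,LZ}.

\section{Summary of results}

A \emph{tower} over a stack $Z$ consists of a non-decreasing sequence of integers $N_r\geq0$ $(r\in\bbZ)$, affine schemes $Y_r$ which are empty for $r\ll0$, morphisms $Y_r\to Z\times\bbA^{N_r}$, and closed immersions
\[
Y_{r-1}\times\bbA^{N_r-N_{r-1}}\hookrightarrow Y_r\qquad\text{over }Z\times\bbA^{N_r}.
\]
It plays the role of the universal flag: $Y_r$ is a family of affine schemes $Y_{r,v}\to Z$, with $v\in\bbA^{N_r}$.

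\subsection{P=Dec(F) on cohomology}
The next two statements are proved in \S\ref{proof_coh}.

\begin{thm}\label{coh}
Every stack $Z$ over $k$ has a tower with the following property. For $K\in\cD^b(Z)$ and $r\in\bbZ$ there is a dense open $\Omega\subset\bbA^{N_r}$ such that, for $v\in\Omega(k)$, we have $\dim Y_{r,v}\leq\dim Z+r$ and
\[
P^j\rH^i(Z,K)=\ker\bigl(\rH^i(Z,K)\to\rH^i(Y_{r,v},K)\bigr)\quad\text{whenever } i+j-1=r.
\]
\end{thm}

There is also a description free of choices. Let $Z_\alpha$ run over the closures of the supports of the sheaves $\mathcal H^a(\pH^bK)$. Call a morphism $T\to Z$ \emph{$r$-allowable} if $\dim(T\times_ZZ_\alpha)\leq\dim Z_\alpha+r$ for all $\alpha$.

\begin{cor}\label{intrinsic}
A class in $\rH^i(Z,K)$ lies in $P^j$ if and only if it vanishes on every $(i+j-1)$-allowable affine scheme $T\to Z$.
\end{cor}

\subsection{P=Dec(F) as functors}
We return to a general $R$.

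\subsubsection{Parameters}\label{parameters}
A \emph{stack with $N$ parameters} is a stack over $\bbA^N$, and morphisms between such stacks are taken over $\bbA^N$. On such a stack \emph{we shift the perverse $t$-structure}, calling $L$ perverse when $L[N]$ is perverse in the usual sense. With this convention, pull-back along $S\times\bbA^{N+1}\to S\times\bbA^N$ is $t$-exact. It is also fully faithful.

For a scheme $S$, let $\cD(S_\infty)$ be the ind-completion of $\bigcup_N\cD^b(S\times\bbA^N)$, with the induced $t$-structure. It receives each $\cD^+(S\times\bbA^N)$ through the $t$-exact functor $L\mapsto\colim_a\pt_{\leq a}L$. We omit these functors and pull-backs from the notation.

\subsubsection{The functors $\rF$ and $\rP$}
Fix a tower over $Z$ and a morphism $f\colon Z\to S$ to a scheme. Let $f_r\colon Y_r\to S\times\bbA^{N_r}$ be the induced maps. We define functors $\rF,\rP\colon\cD^b(Z)\to\mathrm{Fun}(\bbZ^{\mathrm{op}},\cD(S_\infty))$ by
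\[
\rF^rK:=\fib\bigl(f_*K\to f_{r-1*}K_{Y_{r-1}}\bigr),\qquad \rP^jK:=f_*\pt_{\leq-j}K .
\]
Both filtrations have underlying object $f_*K$.

\subsubsection{The functor $\Dec$}
The category $\mathrm{Fun}(\bbZ^{\mathrm{op}},\cD(S_\infty))$ carries the Beilinson $t$-structure. See \cite[\S5.1]{BMS19} and \cite[Appendix A]{RS23}, whose construction applies without change. An object $G$ lies in degrees $\leq0$ if $\Gr^rG\in\pD^{\leq r}$ for all $r$, and in degrees $\geq0$ if $G^r\in\pD^{\geq r}$ for all $r$. One defines $\Dec(G)^j$ as the underlying object of the Beilinson truncation ${}^B\tau_{\leq-j}G$.

\subsubsection{Statement of the main theorem}
We say that $f_*$ has \emph{amplitude $\leq e$} if it carries perverse sheaves into $\pD^{\leq e}$. The following is proved in \S\ref{proof_main}.

\begin{thm}\label{main}
Let $Z$ be a stack whose fibres over $\Spec R$ have dimension at most $n$. There is a tower over $Z$, with $Y_r=\emptyset$ for $r<-n$, such that the following hold for every morphism $f\colon Z\to S$ to a scheme.
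\begin{enumerate}[(a)]
\item The functor $\rF$ is $t$-exact, for the perverse $t$-structure on its source and the Beilinson $t$-structure on its target.
\item There is a natural equivalence $\rP\simeq\Dec\circ\,\rF$. In particular the spectral sequence of $\Dec(\rF K)$ is naturally isomorphic to the perverse spectral sequence
\[
E_1^{a,b}=\pH^{2a+b}(f_*\pH^{-a}K)\Longrightarrow\pH^{a+b}(f_*K).
\]
\item For $K\in\cD^b(Z)$ and $r=i+j-1$, the following sequence of perverse sheaves on $S\times\bbA^{N_r}$ is exact:
\[
\pH^i(f_*\pt_{\leq-j}K)\to\pH^i(f_*K)\to\pH^i(f_{r*}K_{Y_r}).
\]
\item If $f_*$ has amplitude $\leq e$, then (a) and (b) remain true when $\rF^r$ is replaced by $0$ for $r>e$. The result is a finite filtration in $\cD^b(S\times\bbA^{N_{e-1}})$. Conversely, if $f_*$ underlies a $t$-exact functor to finite filtrations vanishing in steps $r>e$, then $f_*$ has amplitude $\leq e$.
\end{enumerate}
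\end{thm}

If $Z$ is a scheme covered by $e+1$ open sets affine over $S$, then (d) applies. So the filtration can be taken finite for every scheme, and $e=0$ gives the length found in \cite{RS23}. A morphism to a stack $S$ is covered as well, after base change to an atlas of $S$. We specialise the parameters only over a field, and we make no such claim over a general $R$.

\subsection{Linear sections of $Z$ itself}
Let $R=k$. Let $\bbP\to S$ be a projective bundle of relative dimension $N$, with flag bundle $q\colon\Fl\to S$. Shift the perverse $t$-structures on $\Fl$ and $\bbP\times_S\Fl$ so that pull-back from $S$ and from $\bbP$ is $t$-exact. Let $Q_c\subset\bbP\times_S\Fl$ be the universal subspace of codimension $c$, which is empty for $c>N$. For $A\in\cD^b(\bbP)$, let $\cR_cA$ be the direct image of $A_{Q_c}$ on $\Fl$. The transformation of \cite{RS23} is
\[
\rF_{\Fl}^{-c}A=\fib(\cR_0A\to\cR_{c+1}A)\quad(c\geq0),\qquad \rF_\Fl^rA=0\quad(r>0).
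\]
The next two results, proved in \S\ref{linear}, sharpen Theorems 2.4.1 and 2.1.1 of \cite{RS23} in their original setting.

\begin{thm}\label{iff}
Let $Z$ be a scheme, $\phi\colon Z\to\bbP$ a quasi-finite morphism and $f\colon Z\to S$ the composite. Then $\rF_\Fl\circ\phi_*$ is $t$-exact if and only if $f_*$ is right $t$-exact. In that case $\phi_*$ is $t$-exact and $q^*\rP\simeq\Dec\circ\,\rF_\Fl\circ\phi_*$.
\end{thm}

This condition is strictly weaker than affineness. Over $\mathbb C$ it holds for every quasi-projective Stein variety \cite[Theorem 10.3.8]{KS90}, for instance for Serre's non-affine surface \cite[VI, \S3]{Har70}.

\begin{thm}\label{formula}
Let $\phi\colon Z\to\bbP^N_k$ be any morphism of schemes, $K\in\cD^b(Z)$, $1\leq c\leq N$ and $\eta=c_1(\sO(1))$. For a general linear subspace $H$ of codimension $c$ and every $i$, the kernel of $\rH^i(Z,K)\to\rH^i(\phi^{-1}H,K)$ is the image in $\rH^i(Z,K)$ of
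\[
\ker\bigl(\eta^c\colon\rH^i(\bbP^N,A_i)\to\rH^{i+2c}(\bbP^N,A_i)(c)\bigr),\qquad A_i:=\pt_{\leq i+c-1}\phi_*K .
\]
\end{thm}

If $Z$ is affine and $\phi$ is quasi-finite, the target of $\eta^c$ vanishes and we recover the equality in \cite[Theorem 2.1.1]{RS23}. The appearance of $\eta$ is modelled on the description of the perverse filtration for projective maps in \cite{dCM05}.

\subsection{Leitfaden}
The main line of argument is
\[
\text{\ref{radon}}\Rightarrow\text{\ref{onecut}}\Rightarrow\text{\ref{cut}}\Rightarrow\text{\ref{approx}}\Rightarrow\text{\ref{tower}}\Rightarrow\text{\ref{main}}\Rightarrow\text{\ref{coh}}.
\]
Section \ref{linear} uses only \S\ref{facts}.

\section{Preliminary results}

\subsection{Results needed about perverse sheaves}\label{facts}

\begin{prop}\label{std}
Let $g\colon X\to Y$ be a morphism of stacks.
\begin{enumerate}[(a)]
\item The functor $g_*$ preserves $\cD^+$ and commutes with smooth base change. If $g$ is a projection $Y\times\bbA^b\to Y$, then $1\simeq g_*g^*$.
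\item If $g$ is smooth of pure relative dimension $e$, then $g^*[e]$ is $t$-exact. It is conservative if $g$ is also surjective.
\item If the fibres of $g$ have dimension at most $c$, then $g^*\pD^{\leq0}\subset\pD^{\leq c}$ and $g_*\pD^{\geq0}\subset\pD^{\geq-c}$.
\item If $g$ is an affine morphism of schemes, then $g_*$ is right $t$-exact and $g_!$ is left $t$-exact.
\end{enumerate}
\end{prop}

Over $k$, see \cite[\S\S4.1, 4.2]{BBDG18} and \cite{LO09}. Over $R$, constructibility is Gabber's finiteness theorem \cite[Exp.~XIII]{ILO14}. The first half of (d) is his affine Lefschetz theorem \cite[Exp.~XV]{ILO14}, and the second half follows by duality \cite[Exp.~XVII]{ILO14}. The first half of (c) is read off from supports in smooth charts, and the second half follows by adjunction. All four statements hold for stacks with parameters, since source and target are shifted equally.

By Mayer--Vietoris, (d) has the following consequence. If $g\colon X\to Y$ is a morphism of schemes and, locally on $Y$, the scheme $X$ is a union of $c$ open sets affine over $Y$, then
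\begin{equation}\label{MV}
g_*\pD^{\leq0}\subset\pD^{\leq c-1},\qquad g_!\,\pD^{\geq0}\subset\pD^{\geq1-c}.
\end{equation}

\begin{lem}\label{descent}
Let $u\colon X\to V$ be smooth and surjective, of pure relative dimension $e$. If $C\in\pD^{>m}(V)$, then $\fib(C\to u_*u^*C)\in\pD^{>m+1}(V)$.
\end{lem}

\begin{proof}
After a shift we may assume $m=-1$. By Proposition \ref{std}(b) and (c), $u_*u^*C\in\pD^{\geq0}$. It remains to show that the kernel $L$ of $\pH^0C\to\pH^0(u_*u^*C)$ is zero. The composite $L\to C\to u_*u^*C$ vanishes, so by adjunction $u^*L\to u^*C$ vanishes. But this map is injective on $\pH^e$. Hence $u^*L=0$, and so $L=0$.
\end{proof}

\subsection{Left $t$-exactness of the Radon transformation}
Over $k$ the next lemma is contained in \cite[Corollary 5.4.1]{RS23}. It goes back to Beilinson \cite[Lemma 3.3]{Bei87} and Deligne \cite[Appendix]{Kat93}. We repeat the proof because our base is more general.

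\begin{lem}\label{radon}
Let $g\colon X\to S$ be a morphism of schemes, and let $\psi=[y_0:\dots:y_M]\colon X\to\bbP^M_R$ be quasi-finite. Let $j\colon U\hookrightarrow X\times\bbA^M$ be the open set where $y_0+\sum_{i\geq1}t_iy_i\neq0$, and regard the $t_i$ as parameters. Then $L\mapsto(g\times1)_*j_!L_U$ is left $t$-exact.
\end{lem}

\begin{proof}
The map $\phi=(\psi,g)\colon X\to\bbP^M_S$ is quasi-finite. Let $Q\subset\bbP^M_S\times\bbA^M$ be the hypersurface $y_0+\sum t_iy_i=0$, and let $\bar\jmath\colon\overline U\hookrightarrow\bbP^M_S\times\bbA^M$ be its complement. Both $Q$ and $\bbP^M_S\times\bbA^M$ are smooth over $\bbP^M_S$. By smooth base change for these two maps, the restriction of $(\phi\times1)_*j_!L_U$ to $Q$ is zero, and therefore
\[
(\phi\times1)_*j_!L_U\simeq\bar\jmath_!(\phi_*L)_{\overline U}.
\]
Pushing forward along the proper map to $S\times\bbA^M$ gives $(g\times1)_*j_!L_U\simeq a_!(\phi_*L)_{\overline U}$, where $a\colon\overline U\to S\times\bbA^M$ is the projection. This map is affine. The functors $\phi_*$, $(-)_{\overline U}$ and $a_!$ are left $t$-exact by Proposition \ref{std}(c), (b) and (d).
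\end{proof}

\section{Universal hypersurface sections with a base locus}

From here to the end of \S\ref{sec_main} we fix a stack $Z$.

\subsection{Transversality and connectivity}
A \emph{$Z$-stack} is a stack $V$ with a morphism to $Z\times\bbA^N$, regarded as a stack with $N$ parameters. In the following definition $K$ runs over all perverse sheaves on $Z$.

\begin{defn}
A $Z$-stack $V$ is \emph{$d$-bounded} if $K_V\in\pD^{\leq d}(V)$ for all $K$. It is \emph{$d$-transversal} if $K_V[d]$ is perverse for all $K$, and \emph{transversal} if it is $d$-transversal for some $d$. A morphism $g\colon T\to V$ of $Z$-stacks is \emph{$m$-connected} if, for all $K$,
\[
C_g(K):=\fib(K_V\to g_*K_T)\in\pD^{>m}(V).
\]
\end{defn}

The stack $Z\times\bbA^N$ is $0$-transversal, and the empty scheme is $d$-transversal for every $d$. If $V$ is $d$-transversal and $V'\to V$ is smooth of pure relative dimension $e$, then $V'$ is $(d+e)$-transversal.

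We multiply by affine spaces in two ways, which must be kept apart.
\begin{enumerate}[(a)]
\item To \emph{add parameters} is to multiply every stack under discussion by $\bbA^M$ and to replace $N$ by $N+M$. This preserves the three properties above, with the same $d$ and $m$, and it preserves fibre dimensions of morphisms. We keep the same names for the stacks and morphisms.
\item To \emph{stabilise} $T$ is to replace $T$ alone by $T\times\bbA^b$, with $N$ unchanged. If $T$ is $d$-transversal, it becomes $(d+b)$-transversal. The direct images of $K_T$ do not change, by Proposition \ref{std}(a).
\end{enumerate}

\subsection{Cutting down to a prescribed dimension}

\begin{lem}\label{onecut}
Let $T$ be a $d$-transversal affine $Z$-scheme, and let $T_0\subset T$ be a $(d-1)$-bounded closed subscheme. After adding parameters, there is a $(d-1)$-transversal closed subscheme $T'$, with $T_0\subset T'\subset T$, which has the following property. Let $g\colon T\to S$ be any morphism of schemes defined with the original parameters, and let $g'$ be its restriction to $T'$. Then for all perverse $K$,
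\[
\fib(g_*K_T\to g'_*K_{T'})\in\pD^{\geq d}(S).
\]
\end{lem}

\begin{proof}
In this proof we display the new parameters. Let $b_1,\dots,b_s$ generate the ideal of $T_0$, and let $x_0=1,x_1,\dots,x_a$ generate the $R$-algebra $\sO(T)$. Let $h_1,\dots,h_M$ be the list of all products $b_ix_j$. Put
\[
T':=\Bigl\{\textstyle\sum t_ih_i=0\Bigr\}\subset T\times\bbA^M .
\]
It contains $T_0\times\bbA^M$. Let $J\colon O\hookrightarrow T\times\bbA^M$ be its complement, so that there is a triangle
\begin{equation}\label{triangle}
J_!K_O\to K_{T\times\bbA^M}\to K_{T'}\xrightarrow{+1}.
\end{equation}

\emph{Transversality.} The map $J$ is affine, so $J_!K_O\in\pD^{\geq d}$. Hence $K_{T'}\in\pD^{\geq d-1}$ by \eqref{triangle}. The upper bound can be checked on the pieces of a partition. On $T_0\times\bbA^M$ it holds by hypothesis. The rest of $T'$ is a vector bundle of rank $M-1$ over $T\setminus T_0$, because the $h_i$ have no common zero there. Since we have added $M$ parameters, $K$ pulls back to it in perverse degree $d+(M-1)-M=d-1$.

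\emph{The Lefschetz property.} Let $\beta\colon\widetilde T\to T$ be the blow-up of $T_0$, with exceptional divisor $E$. It is closed in $T\times\bbP^{s-1}$, and the $x_j$ give an immersion $T\to\bbP^a$. By the Segre embedding, $[0:h_1:\dots:h_M]$ extends from $T\setminus T_0=\widetilde T\setminus E$ to an immersion $\psi\colon\widetilde T\to\bbP^M_R$.

Let $L$ be the extension by zero of $K_{T\setminus T_0}$ to $\widetilde T$. As $E$ is a Cartier divisor, the inclusion of its complement is affine, so $L\in\pD^{\geq d}$. Let $j\colon U\hookrightarrow\widetilde T\times\bbA^M$ be the open set attached to $\psi$ in Lemma \ref{radon}. Then $j_!L_U$ is the extension by zero of the pull-back of $K$ to $U\setminus(E\times\bbA^M)$. The proper map $\beta\times1$ sends this open set isomorphically onto $O$. Therefore
\[
(\beta\times1)_*j_!L_U\simeq J_!K_O.
\]
Lemma \ref{radon}, applied to $g\beta$, now gives $(g\times1)_*J_!K_O\in\pD^{\geq d}$. By \eqref{triangle} this is the assertion.
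\end{proof}

\begin{prop}\label{cut}
Let $T_0\to T$ be a morphism of affine $Z$-schemes, with $T$ transversal and $T_0$ $r$-bounded. After adding parameters, it factors as $T_0\hookrightarrow T'\to T$, where
\begin{enumerate}[(a)]
\item $T'$ is affine and $r$-transversal, and $T_0\hookrightarrow T'$ is a closed immersion;
\item for every morphism of schemes $g\colon T\to S$ defined with the original parameters, with induced map $g'\colon T'\to S$, and for all perverse $K$,
\[
\fib(g_*K_T\to g'_*K_{T'})\in\pD^{>r}(S).
\]
\end{enumerate}
In particular $T'\to T$ is $r$-connected.
\end{prop}

\begin{proof}
For $b$ large there is a closed immersion $T_0\hookrightarrow T\times\bbA^b$ over $T$. So after stabilising we may assume that $T_0$ is closed in $T$, and that $T$ is $d$-transversal with $d\geq r$. Apply Lemma \ref{onecut} successively with the values $d,d-1,\dots,r+1$, keeping $T_0$ fixed. This is allowed because $T_0$ is $r$-bounded. The fibre in (b) is an iterated extension of objects of $\pD^{\geq d},\dots,\pD^{\geq r+1}$. The last assertion is the case $g=\mathrm{id}_T$.
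\end{proof}

\section{Highly connected affine schemes over a stack}

\subsection{Gluing along a closed subscheme}
Let $T'\hookleftarrow W'\hookrightarrow X'$ be closed immersions of affine schemes, and put
\[
T'\amalg_{W'}X':=\Spec\bigl(\sO(T')\times_{\sO(W')}\sO(X')\bigr).
\]
It is of finite type over $R$ by the Artin--Tate lemma. It is the union of its closed subschemes $T'$ and $X'$, which meet in $W'$. By \cite[Theorem 1.8]{AHHR24} it is a pushout in the $2$-category of quasi-separated algebraic stacks. Thus two morphisms from $T'$ and $X'$ to a stack $V$, together with an isomorphism between their restrictions to $W'$, glue to a morphism $T'\amalg_{W'}X'\to V$.

\begin{lem}\label{glue}
Let $T^+=T'\amalg_{W'}X'$ be a $Z$-scheme. If $W'$ is $w$-transversal, and $T'$ and $X'$ are $(w+1)$-transversal, then $T^+$ is $(w+1)$-transversal.
\end{lem}

\begin{proof}
The closed covering gives a triangle
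\[
K_{W'}[-1]\to K_{T^+}\to K_{T'}\oplus K_{X'}\xrightarrow{+1}.
\]
For perverse $K$, both outer terms are concentrated in perverse degree $w+1$.
\end{proof}

\subsection{The join with an atlas}

\begin{prop}\label{approx}
Let $V$ be a transversal $Z$-stack, let $T_0\to V$ be a morphism from a transversal affine $Z$-scheme, and let $m\in\bbZ$. After adding parameters, there is a factorisation $T_0\to T\to V$ with $T$ affine and transversal and $T\to V$ $m$-connected.
\end{prop}

\begin{proof}
Consider the four increasing classes
\[
\text{affine schemes},\quad\text{schemes},\quad\text{algebraic spaces},\quad\text{stacks}.
\]
If $V$ lies in one of the last three and $T,X$ are affine schemes over $V$, then $T\times_VX$ lies in the preceding class. Indeed $T\times_VX\to T\times X$ is a base change of the diagonal of $V$. For a scheme the diagonal is a closed immersion. For an algebraic space it is separated and quasi-finite, hence representable by schemes \cite[Tag 03XX]{Stacks}. For a stack it is representable by algebraic spaces.

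We argue by induction on the class of $V$. If $V$ is affine, take $T=V$. Otherwise we use a second induction, on $m$. For $m\ll0$ we can take $T=T_0$, by Proposition \ref{std}(c). So let $g\colon T\to V$ be $m$-connected, with $T$ affine and transversal. We shall factor $g$ through an $(m+1)$-connected morphism $T^+\to V$, with $T^+$ affine and transversal. Parameters are added at each step as needed.

\emph{Step 1: construction of $T^+$.} Choose a smooth surjection $u\colon X\to V$ with $X$ affine. After multiplying the components of $X$ by suitable affine spaces, $u$ has pure relative dimension. Put $W=T\times_VX$. Then $X$ and $W$ are transversal, being smooth of pure relative dimension over $V$ and $T$ respectively. Let $c$ bound the fibre dimensions of $T$, $X$ and $W$ over $V$.

The stack $W$ lies in the preceding class. By the first induction, applied to $\emptyset\to W$, there is an $(m+1+c)$-connected morphism $W'\to W$ with $W'$ affine and transversal. Stabilise $W'$ so that it is $w$-transversal, where $w\geq m+c$ and $w$ is so large that $T$ is $(w+1)$-bounded.

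Apply Proposition \ref{cut} with $r=w+1$ to $W'\amalg T\to T$, and then to $W'\to X$. We obtain factorisations
\[
W'\amalg T\hookrightarrow T'\to T,\qquad W'\hookrightarrow X'\to X .
\]
Here $T'$ and $X'$ are affine and $(w+1)$-transversal. The maps $T'\to T$ and $X'\to X$ are $(w+1)$-connected, hence $(m+1+c)$-connected.

Put $T^+=T'\amalg_{W'}X'$. The maps $T'\to V$ and $X'\to V$ are identified on $W'$ by means of $W'\to T\times_VX$, so they glue to $T^+\to V$. By construction $g$ factors as $T\to T'\to T^+\to V$. By Lemma \ref{glue}, $T^+$ is transversal.

\emph{Step 2: $T^+\to V$ is $(m+1)$-connected.} Fix a perverse sheaf $K$ on $Z$. For a stack $A$ over $V$, write $[A]$ for the direct image of $K_A$ on $V$. The map $[V]\to[T^+]$ factors as
\[
[V]\xrightarrow{\ \alpha\ }[T]\times_{[W]}[X]\xrightarrow{\ \gamma\ }[T']\times_{[W']}[X']\simeq[T^+],
\]
where the last equivalence is Mayer--Vietoris for the closed covering of $T^+$. It suffices to show that $\fib(\alpha)$ and $\fib(\gamma)$ lie in $\pD^{>m+1}$.

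By the choice of $c$ and Proposition \ref{std}(c), the fibres of $[T]\to[T']$, $[X]\to[X']$ and $[W]\to[W']$ lie in $\pD^{>m+1}$. This subcategory is stable under fibre products, so it contains $\fib(\gamma)$.

By smooth base change along $u$, the map $[X]\to[W]$ is obtained by applying $u_*u^*$ to $[V]\to[T]$. Hence
\[
\fib(\alpha)\simeq\fib\bigl(C_g(K)\to u_*u^*C_g(K)\bigr).
\]
Since $C_g(K)\in\pD^{>m}$, Lemma \ref{descent} gives $\fib(\alpha)\in\pD^{>m+1}$.
\end{proof}

\section{P=Dec(F) for stacks}\label{sec_main}

\subsection{Construction of the tower}
Let $n$ bound the dimensions of the fibres of $Z\to\Spec R$. It also bounds the fibre dimensions of every morphism $f\colon Z\to S$ to a scheme. By Proposition \ref{std}(c),
\begin{equation}\label{uniform}
f_*\pD^{\geq0}\subset\pD^{\geq-n}
\end{equation}
for all such $f$, with any number of parameters.

\begin{prop}\label{tower}
There is a tower over $Z$, with $Y_r=\emptyset$ for $r<-n$, such that for all $r$:
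\begin{enumerate}[(a)]
\item $Y_r$ is $r$-transversal;
\item for every morphism $f\colon Z\to S$ to a scheme and every perverse sheaf $K$ on $Z$, we have $\fib(f_*K\to f_{r*}K_{Y_r})\in\pD^{>r}(S\times\bbA^{N_r})$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r<-n$ take $N_r=0$ and $Y_r=\emptyset$. Then (b) follows from \eqref{uniform}.

Suppose that $Y_{r-1}$ has been constructed. By Proposition \ref{approx}, after adding parameters, its structure map factors as
\[
Y_{r-1}\to T\xrightarrow{\ p\ }Z\times\bbA^N,
\]
with $T$ affine and transversal and $p$ $(r+n)$-connected. Add further parameters and apply Proposition \ref{cut} to $Y_{r-1}\to T$. This gives $Y_{r-1}\hookrightarrow Y_r\to T$ with $Y_r$ affine and $r$-transversal. Let $N_r$ be the total number of parameters. No choice has involved $f$ or $K$.

Given $f$, put $g=(f\times1)\circ p$. The fibre of $f_*K\to g_*K_T$ is $(f\times1)_*C_p(K)$, which lies in $\pD^{>r}$ by \eqref{uniform}. The fibre of $g_*K_T\to f_{r*}K_{Y_r}$ lies in $\pD^{>r}$ by Proposition \ref{cut}(b). This proves (b).
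\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof_main}
We use the tower of Proposition \ref{tower}. The passage from (a) to (b) is that of \cite[\S7.2]{RS23}.

\begin{proof}
The map $f_r$ is affine, because $Y_r$ is affine and $S$ is separated. Propositions \ref{tower} and \ref{std}(d) give the following two estimates for perverse $K$. They extend to all $K\in\cD^b(Z)$ by induction on the number of non-zero perverse cohomology sheaves:
\begin{align}
K\in\pD^{\leq a}&\ \Longrightarrow\ f_{r*}K_{Y_r}\in\pD^{\leq a+r},\label{upper}\\
K\in\pD^{\geq a}&\ \Longrightarrow\ \rF^rK\in\pD^{\geq a+r}.\label{lower}
\end{align}

(a) The estimate \eqref{lower} says that $\rF$ is left $t$-exact. For right $t$-exactness, note that
\[
\Gr^r\rF K\simeq\fib\bigl(f_{r*}K_{Y_r}\to f_{r-1*}K_{Y_{r-1}}\bigr).
\]
If $K\in\pD^{\leq0}$, this lies in $\pD^{\leq r}$ by \eqref{upper}.

(b) A $t$-exact functor commutes with truncation. So ${}^B\tau_{\leq-j}\rF K\simeq\rF(\pt_{\leq-j}K)$, naturally in $K$ and $j$. The underlying object of the right side is $f_*\pt_{\leq-j}K=\rP^jK$. Equivalent filtered objects have isomorphic spectral sequences.

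(c) Put $K'=\pt_{\leq-j}K$ and $K''=\pt_{>-j}K$. By \eqref{upper}, $f_{r*}K'_{Y_r}\in\pD^{\leq i-1}$, so the composite of the two maps is zero. The kernel of the second map is the image of $\pH^i(\rF^{r+1}K)$. By \eqref{lower}, $\rF^{r+1}K''\in\pD^{\geq i+1}$. Hence $\pH^i(\rF^{r+1}K')\to\pH^i(\rF^{r+1}K)$ is surjective, and the kernel is contained in the image of $\pH^i(f_*K')$.

(d) Replacing $\rF^r$ by $0$ for $r>e$ preserves \eqref{lower}, the underlying object, and the graded pieces with $r<e$. The new $\Gr^e$ is
\[
\rF^eK=\fib(f_*K\to f_{e-1*}K_{Y_{e-1}}).
\]
For $K\in\pD^{\leq0}$ it lies in $\pD^{\leq e}$, by the hypothesis and \eqref{upper}. So the new functor is $t$-exact, and the proof of (b) applies to it. Its terms are bounded and involve only the $Y_r$ with $r\leq e-1$. Conversely, suppose that a functor as in the statement exists. For perverse $K$, the complex $f_*K$ is then a finite extension of graded pieces which lie in $\pD^{\leq r}$ with $r\leq e$.
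\end{proof}

\subsection{Proofs of Theorem \ref{coh} and Corollary \ref{intrinsic}}\label{proof_coh}

\begin{proof}
Take $S=\Spec k$. By constructibility and generic base change \cite[Th.~finitude, 1.9]{Del77}, there is a dense open $\Omega\subset\bbA^{N_r}$ over which $f_{r*}K_{Y_r}$ has lisse cohomology sheaves and has stalk $R\Gamma(Y_{r,v},K)$ at $v$. With the convention of \S\ref{parameters}, we have $\pH^i=\mathcal H^i$ for complexes on $\Omega$ with lisse cohomology sheaves. So the equality in Theorem \ref{coh} is the stalk at $v$ of Theorem \ref{main}(c).

Let $Z'\subset Z$ be a closed substack. Then $\Lambda_{Z'}\in\pD^{\leq\dim Z'}(Z)$. Since $Y_r$ is $r$-transversal, the support condition gives
\[
\dim(Y_r\times_ZZ')\leq\dim Z'+r+N_r .
\]
Thus $\dim(Y_{r,v}\times_ZZ')\leq\dim Z'+r$ for general $v$. Taking $Z'=Z$ and shrinking $\Omega$ completes the proof of the theorem. Taking $Z'=Z_\alpha$ shows that a general $Y_{r,v}$ is $r$-allowable, which gives the ``if'' part of the corollary.

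Conversely, let $T\to Z$ be affine and $r$-allowable, with $r=i+j-1$. The support of $\mathcal H^a(\pH^bK)$ has dimension at most $-a$, so its inverse image in $T$ has dimension at most $r-a$. Thus $(\pH^bK)_T\in\pD^{\leq r}$ for all $b$, and so $(\pt_{\leq-j}K)_T\in\pD^{\leq i-1}$. By Artin vanishing its $\rH^i$ is zero. Hence every class in $P^j$ vanishes on $T$.
\end{proof}

\begin{rem}\label{BE}
The singularities introduced by gluing cannot be avoided. Let $Z=BE$, for an elliptic curve $E$ over $\mathbb C$. Then $\rH^2(BE,\bbQ)\simeq\rH^1(E,\bbQ)$ has weight $1$ \cite[\S9.1]{Del74}, while $\rH^2$ of a smooth scheme has weights $\geq2$. So this group vanishes on every smooth scheme mapping to $BE$, and in particular on every atlas. On the other hand, Theorem \ref{coh} with $K=\bbQ_\ell$ and $i=j=2$ shows that it injects into the cohomology of $Y_{3,v}$, which has dimension at most $2$.
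\end{rem}

\section{Linear sections of $Z$ itself}\label{linear}

In this section $R=k$.

\subsection{A criterion for $t$-exactness of $\rF_\Fl\circ\phi_*$}

\begin{lem}\label{detect}
If $A$ is a non-zero perverse sheaf on a scheme $X$, then $\rH^0(V,A)\neq0$ for some affine open $V\subset X$.
\end{lem}

\begin{proof}
We use induction on the dimension $s$ of the support. After shrinking $X$, we may assume that $X$ is affine, that the support is smooth and irreducible, and that $A=L[s]$ for a non-zero lisse sheaf $L$ on the support. If $s=0$, take $V=X$.

Otherwise, after shrinking again, some $h\in\sO(X)$ cuts out a non-empty smooth divisor $D$ on the support. Let $j\colon X_h\hookrightarrow X$ be the inclusion. Purity gives an exact sequence of perverse sheaves
\[
0\to A\to j_*j^*A\to L_D(-1)[s-1]\to0 .
\]
By induction the last term has non-zero $\rH^0$ on some affine open $V$. Since $\rH^1(V,A)=0$, we get $\rH^0(V_h,A)\neq0$.
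\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
We have $\cR_0\phi_*K=q^*f_*K$. If $\rF_\Fl\circ\phi_*$ is $t$-exact, then $f_*$ is right $t$-exact by the argument for the converse in Theorem \ref{main}(d). Assume now that $f_*$ is right $t$-exact.

\emph{Step 1: $\phi_*$ is $t$-exact.} It is left $t$-exact because $\phi$ is quasi-finite. For the other half we may assume that $S$ is affine. Indeed the hypothesis passes to open subsets of $S$, since extension by zero is right $t$-exact.

Let $K\in\pD^{\leq0}(Z)$ with $\phi_*K\neq0$, and let $m$ be maximal with $\pH^m(\phi_*K)\neq0$. By Lemma \ref{detect} and Artin vanishing, there is an affine open $V\subset\bbP$ with
\[
\rH^m(V,\phi_*K)=\rH^0(V,\pH^m(\phi_*K))\neq0 .
\]
The inclusion $j\colon\phi^{-1}V\hookrightarrow Z$ is affine. So $R\Gamma(V,\phi_*K)=R\Gamma(S,f_*j_*j^*K)$ lies in degrees $\leq0$, and $m\leq0$.

\emph{Step 2: $\rF_\Fl\circ\phi_*$ is $t$-exact.} For $1\leq c\leq N+1$, let $g_c\colon U_c\to\Fl$ be the complement of $Q_c$. Locally on $\Fl$ it is a union of $c$ hyperplane complements, so \eqref{MV} applies to it. Put $A=\phi_*K$. For $0\leq c\leq N$ we have $\rF_\Fl^{-c}A=g_{c+1\,!}A_{U_{c+1}}$, and the filtration is constant for $c\geq N$. This gives left $t$-exactness, as was already shown in \cite{RS23}.

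Let $K\in\pD^{\leq0}$. Then $A\in\pD^{\leq0}$ by Step 1, and $\cR_0A\in\pD^{\leq0}$ by hypothesis. For $1\leq c\leq N$ the scheme $Q_c$ is smooth over $\bbP$, so relative purity gives a triangle
\[
\cR_cA(-c)[-2c]\to\cR_0A\to g_{c*}A_{U_c}\xrightarrow{+1}.
\]
The third term lies in $\pD^{\leq c-1}$ by \eqref{MV}. So the first lies in $\pD^{\leq c}$, which means that $\cR_cA\in\pD^{\leq-c}$. Hence
\[
\Gr^{-c}\rF_\Fl A=\fib(\cR_cA\to\cR_{c+1}A)\in\pD^{\leq-c}\qquad(c\geq0).
\]
This is right t-exactness. The last assertion follows as in Theorem \ref{main}(b).
\end{proof}

\subsection{The kernel of restriction to a general linear section}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $A=\phi_*K$, and let $\iota\colon H\hookrightarrow\bbP^N$ be the inclusion. For general $H$ we have:
\begin{enumerate}[(i)]
\item $\rH^i(\phi^{-1}H,K)=\rH^i(H,A)$ for all $i$;
\item for each of the finitely many truncations $A_i$, cup product with the class of $H$ is an isomorphism $\iota^*A_i\to\iota^!A_i(c)[2c]$.
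\end{enumerate}
Indeed the corresponding statements hold for the universal subspace, which is smooth over $\bbP^N$. They pass to a general subspace by generic base change.

The complement $U=\bbP^N\setminus H$ is a union of $c$ affine open sets. By \eqref{MV},
\[
\rH^i_c(U,\pt_{\geq i+c}A)=0,\qquad\rH^{i+2c-1}(U,A_i)=0 .
\]
By the first vanishing, $\rH^i_c(U,A_i)\to\rH^i_c(U,A)$ is surjective. Together with (i), this shows that the kernel we seek is the image of the kernel of
\[
\iota^*\colon\rH^i(\bbP^N,A_i)\to\rH^i(H,A_i).
\]
By the second vanishing and (ii), the Gysin map $\rH^i(H,A_i)\to\rH^{i+2c}(\bbP^N,A_i)(c)$ is injective. Its composite with $\iota^*$ is $\eta^c$. So $\iota^*$ and $\eta^c$ have the same kernel.
\end{proof}

\begin{thebibliography}{BBDG18}

\bibitem[AHHR24]{AHHR24}
J.~Alper, D.~Halpern-Leistner, J.~Hall and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma 12 (2024); arXiv:2205.08623.

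\bibitem[Ara05]{Ara05}
D.~Arapura, \emph{The Leray spectral sequence is motivic}, Invent. Math. 160 (2005).

\bibitem[BBDG18]{BBDG18}
A.~Beilinson, J.~Bernstein, P.~Deligne and O.~Gabber, \emph{Faisceaux pervers}, Ast\'erisque 100, second edition, 2018.

\bibitem[Bei87]{Bei87}
A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, 1987.

\bibitem[BMS19]{BMS19}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Bry86]{Bry86}
J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem[dC12]{dC12}
M.~A.~de Cataldo, \emph{The perverse filtration and the Lefschetz hyperplane theorem, II}, J. Algebraic Geom. 21 (2012); arXiv:1006.2582.

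\bibitem[dCM05]{dCM05}
M.~A.~de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[dCM10]{dCM10}
M.~A.~de Cataldo and L.~Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010).

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Del77]{Del77}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, 1977.

\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[GK26]{GK26}
A.~G.~Gorinov and E.~S.~Kosolapov, \emph{Affine models for Noetherian schemes}, arXiv:2605.25249.

\bibitem[Har70]{Har70}
R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, 1970.

\bibitem[ILO14]{ILO14}
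L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[Jou73]{Jou73}
J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, 1973.

\bibitem[Kat93]{Kat93}
N.~M.~Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. 6 (1993).

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LO09]{LO09}
Y.~Laszlo and M.~Olsson, \emph{Perverse $t$-structure on Artin stacks}, Math. Z. 261 (2009).

\bibitem[LZ]{LZ}
Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem[Mil56]{Mil56}
J.~Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. 63 (1956).

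\bibitem[Nor02]{Nor02}
M.~V.~Nori, \emph{Constructible sheaves}, in Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002.

\bibitem[RS23]{RS23}
A.~Rai and K.~V.~Shuddhodan, \emph{Perverse filtrations via Brylinski-Radon transformations}, arXiv:2309.13973.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
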